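\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ch}{\mathcal H}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Qw}{\mathbb Q(\omega)}
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\title{The Complexity of Simulating Loop Quantum Gravity --- \\ Spinfoams as Universal Quantum Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum simulator is most useful when the quantity it estimates is out of classical reach. For the spinfoam amplitudes of Loop Quantum Gravity (LQG) this has been a conjecture, and the linear-optical simulator proposed for them has a cost bound exponential in the number of vertices. Here, we determine the complexity of Lorentzian EPRL amplitudes for every Immirzi parameter outside a discrete set, and in particular for all sufficiently small values. We show that the amplitude of any Hadamard--Toffoli circuit equals, up to normalization, the exact and untruncated amplitude of a simplicial four-manifold bounded by spin-$1/2$ regular tetrahedra. The size of the manifold is linear in that of the circuit. It follows that estimating these amplitudes additively, on the scale set by the norms of their gates, is BQP-complete. Linear optics with feed-forward performs this task at polynomial cost. Estimating them within any constant factor is \#P-hard, so no efficient quantum device is expected to do it.
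\end{abstract}

\maketitle

\textit{Introduction.}---Single photons, beam splitters and detectors suffice for universal quantum computation once feed-forward is allowed \cite{klm}. Without it, they still perform sampling tasks that are believed to be classically intractable \cite{aa}. In both cases the evidence for a quantum advantage is a reduction from a hard problem.

The same standard has been met in quantum field theory. Vacuum-to-vacuum amplitudes of a scalar field with sources can encode any quantum computation, and estimating them is BQP-complete \cite{jklp}. A classical algorithm for them would therefore simulate every quantum computer.

In Loop Quantum Gravity (LQG), transition amplitudes are given by spinfoams \cite{rv,perez}. The standard choice in $3+1$ dimensions is the Lorentzian Engle-Pereira-Rovelli-Livine (EPRL) model \cite{eprl}, which depends on the Immirzi parameter $\gamma$. Cohen \textit{et al.} \cite{cohen} treated its vertex as a nonunitary gate and designed a linear-optical simulator for it. One vertex was later realized on a chip \cite{meer}. For $N$ vertices, both works bound the cost by $\mathcal C^N\prod_\Delta M_\Delta\prod_f J_f$, where $\mathcal C$ is the cost of one gate, $M_\Delta$ counts qubit subspaces at a tetrahedron, and $J_f$ counts spins at a triangle. Ref.~\cite{cohen} conjectured, by analogy with field theory, that spinfoam amplitudes are efficiently computable on a quantum computer and classically intractable.

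Other quantum simulations have treated spinfoams with one or two vertices \cite{li,miel,zhang}. Complexity results are known for three-dimensional topological models. They include a quantum algorithm for some Ponzano-Regge amplitudes \cite{jordan}, and BQP-completeness \cite{ajkr} and \#P-hardness \cite{galindo} for Turaev-Viro invariants. We know of no hardness result for the EPRL model, whose vertex is an integral over a noncompact group with no known closed form.

Here, we settle the conjecture for all $\gamma$ outside a discrete set. We find that a four-simplex with two oppositely oriented regular tetrahedra on its boundary is a three-qubit $W$ state, multiplied by one unknown number $\beta(\gamma)$. A positivity argument in hyperbolic space shows that $\beta$ is nonzero for generic $\gamma$. We then build any quantum circuit from these simplices. Additive estimation turns out to be BQP-complete, with a simulator of polynomial cost, so the conjecture holds in that sense. Estimation to relative error is \#P-hard, so in that sense no efficient simulator exists unless ${\rm P}^{\#{\rm P}}\subseteq{\rm BQP}$.

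The argument uses only the permutation symmetry of the vertex and the condition $\beta\neq0$. It therefore also applies to the SU(2) Ooguri model \cite{ooguri} simulated in Ref.~\cite{zhang}.

\textit{Regular tetrahedra and the spinfoam vertex.}---A quantum tetrahedron with four faces of spin $1/2$ is a qubit, $\ch_{\rm tet}={\rm Inv}_{SU(2)}(\mathbb C^2)^{\otimes4}$ \cite{barbieri}. This space is spanned by three states $\iota_0,\iota_1,\iota_2$, one for each way of pairing the faces into singlets. In Penrose's sign convention \cite{rs}, relabeling the faces permutes these states without signs, and
\begin{equation}
\iota_0+\iota_1+\iota_2=0,\qquad \langle\iota_k|\iota_l\rangle=6\delta_{kl}-2 .
\end{equation}
We name each face by the opposite vertex, so a pairing of faces is also a pairing of vertices.

Even permutations of the vertices rotate the three pairings cyclically, and odd ones exchange two of them. An orientation of the tetrahedron thus fixes a cyclic order of the pairings. We call the choice of the first pairing, $\iota_0$, a \emph{frame}. With $\omega=e^{2\pi i/3}$, the states
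\begin{equation}
|\pm\rangle=\frac{1}{\sqrt{18}}\left(\iota_0+\omega^{\pm1}\iota_1+\omega^{\mp1}\iota_2\right)
\label{pm}
\end{equation}
form an orthonormal basis. They are the eigenstates of the oriented volume and describe regular tetrahedra \cite{barbieri,li}. Advancing the frame by one step multiplies $|\pm\rangle$ by $\omega^{\mp1}$. Reversing the orientation exchanges the two states, as does complex conjugation.

Consider a four-simplex with vertices $1,\dots,5$, and let $\Delta_a$ be the tetrahedron opposite vertex $a$. The five tetrahedra are the nodes of a complete graph, whose ten links are the triangles. A choice $\pi$ of one pairing at every node divides the links into closed loops $\ell$. The EPRL vertex amplitude of this choice is
\begin{equation}
A(\pi)=\int\prod_{a=1}^4dg_a\prod_\ell\Big[-\tr\prod_{(ab)\in\ell}K(g_a^{-1}g_b)\Big],
\label{vertex}
\end{equation}
where $g_a\in SL(2,\mathbb C)$ and $g_5=1$. The $2\times2$ matrix $K(g)$ is the spin-$1/2$ block of $g$ in the principal series representation $(\rho,1/2)$. Here $\rho=\gamma/2$, or $3\gamma/2$ in the other common convention, and the difference plays no role below.

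Eq.~\ref{vertex} defines a multilinear function on five copies of $\ch_{\rm tet}$. The integral converges absolutely and does not depend on which $g_a$ is fixed \cite{ep}. Hence $A$ is invariant under all permutations of the five vertices.

On an oriented triangulation, each simplex induces an orientation on its tetrahedra, and we define $|\pm\rangle$ with respect to it. Simplices are glued by summing over a real orthonormal basis of the shared tetrahedron, which equals inserting $\sum_z|z\rangle\otimes\overline{|z\rangle}$. The two sides induce opposite orientations. In a common frame, the amplitude with all spins $1/2$ is therefore
\begin{equation}
Z=\sum_{\{z_\Delta=\pm\}}\ \prod_\sigma A_\sigma(z),
\label{Z}
\end{equation}
where the sum runs over interior tetrahedra and the product over four-simplices. If the frames on the two sides differ, a power of ${\rm diag}(\omega,\omega^2)$ is inserted, which we call a \emph{twist}. Other sign and normalization conventions multiply $Z$ by a nonzero factor independent of the states of the tetrahedra. If no triangle is interior, there are no spins to sum, and Eq.~\ref{Z} is the complete spinfoam amplitude.

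We now give $\Delta_1,\Delta_2,\Delta_3$ the frames that pair $4$ with $5$, and give $\Delta_4,\Delta_5$ the frames that pair $1$ with $2$.

\textit{Lemma 1.} There is a number $\beta$ such that, for a suitable sign $z_4$,
\begin{equation}
A(z_1,z_2,z_3,z_4,-z_4)=\beta\,F(z_1,z_2,z_3).
\end{equation}
Here $F=0$ if $z_1=z_2=z_3$, and $F=\omega^k$ if $z_k$ differs from the other two signs. For the opposite $z_4$, the same holds with $\omega^{-k}$.

\textit{Proof.} An even permutation of the vertices preserves the induced orientations, and an odd one reverses them all. The transposition $(45)$ respects the frames and exchanges $\Delta_4$ with $\Delta_5$. It shows that the left side is unchanged when $z_1,z_2,z_3$ are all reversed.

The cycle $(123)$ permutes $\Delta_1,\Delta_2,\Delta_3$ with their frames. It advances the frames of $\Delta_4$ and $\Delta_5$ in opposite senses, because $(45)$ identifies these tetrahedra with opposite orientations. It therefore multiplies $|z_4\rangle\otimes|{-z_4}\rangle$ by a primitive cube root of unity, which is conjugated when $z_4$ is reversed. So the left side vanishes for three equal signs, and it gains a factor $\omega^{\pm1}$ when the position $k$ of the differing sign advances by one. Let $\beta$ be its value at $k=3$. The transposition $(12)$ respects the frames and reverses every sign, so $\beta$ is the same for both choices of $z_4$. \qed

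If $\beta=0$, symmetry implies that $A$ vanishes whenever two of its five signs differ. On a connected triangulation with a product boundary state, Eq.~\ref{Z} then has at most two nonzero terms, and is easy to evaluate. The next lemma, proved in the supplemental information, shows that this is exceptional.

\textit{Lemma 2.} In the Lorentzian EPRL model, $\beta(\gamma)=0$ for at most finitely many $\gamma$ in any bounded interval, and $\beta(\gamma)\neq0$ for all sufficiently small $|\gamma|$. In the Ooguri model, $\beta\neq0$.

\textit{From quantum circuits to spinfoams.}---By a \emph{network} we mean a collection of nodes carrying the tensor $F$. Each leg is joined to a leg of another node, closed with $|+\rangle$ or $|-\rangle$, or left open. Any leg may carry a twist. A tensor is \emph{realizable} if a nonzero multiple of it is the value of a network. Joining realizable tensors gives a realizable tensor.

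In the real basis $|s\rangle=(|+\rangle+|-\rangle)/\sqrt2$ and $|v\rangle=(|+\rangle-|-\rangle)/\sqrt2$, the tensor $F$ is a $W$ state:
\begin{equation}
F=\sqrt2\left(\omega|svv\rangle+\omega^2|vsv\rangle+|vvs\rangle\right).
\label{W}
\end{equation}
It is known that a $W$ state generates all tensors when suitable one-qubit states and gates are supplied, and that a triangle of $W$ states is of GHZ type \cite{ck,hadz}. Related ideas underlie the theory of Holant problems \cite{clx}. We follow this route, but must first produce the one-qubit states and gates from regular tetrahedra alone.

\textit{Lemma 3.} Every qubit tensor with entries in the field $\Qw$ is realizable.

\textit{Proof.} \emph{States.} Let $\Theta$ be the set of $t\in\Qw$ for which $|v\rangle+t|s\rangle$ is realizable. Closing two legs of $F$ with $|\mp\rangle$ leaves a multiple of $|\pm\rangle$, so $\pm1\in\Theta$. Attaching $|v\rangle+t|s\rangle$ to the third leg of $F$ gives, in the ordered basis $(v,s)$, a multiple of
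\begin{equation}
M(t)=\begin{pmatrix}t&\omega^2\\ \omega&0\end{pmatrix}.
\label{M}
\end{equation}
Closing the second and third legs with $|+\rangle$ and $|-\rangle$ gives $|+\rangle+\omega^2|-\rangle$, which a twist turns into a multiple of $|s\rangle$. Since $M(1)|s\rangle=\omega^2|v\rangle$, we have $0\in\Theta$.

Applying $M(t)$ to $|v\rangle+\tau|s\rangle$ shows that $\Theta$ is closed under
\begin{equation}
(t,\tau)\mapsto\frac{1}{\omega^2t+\omega\tau}
\label{op}
\end{equation}
whenever the denominator is nonzero. Setting one argument to zero gives the maps $t\mapsto\omega/t$ and $t\mapsto\omega^2/t$. Their compositions give multiplication by $\omega$ and inversion, and Eq.~\ref{op} then gives addition. Thus $\Theta$ contains the integers, all numbers $\omega^k/n$, and their sums. Hence $\Theta=\Qw$.

\emph{One-qubit gates.} The products
\begin{equation}
M(t)M(0)=\begin{pmatrix}1&\omega^2t\\0&1\end{pmatrix},\quad
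M(0)M(t)=\begin{pmatrix}1&0\\ \omega t&1\end{pmatrix}
\end{equation}
generate $SL(2,\Qw)$. This group is the same in the basis $|\pm\rangle$, since the change of basis is proportional to a rational matrix.

\emph{Copying.} Arrange three nodes in a ring, with the first leg of each joined to the second leg of the next. By Eq.~\ref{W}, each node has exactly one leg in state $s$. Either all three open legs are $s$, or one bond of the ring and the opposite open leg are $s$. In both cases the phases multiply to one. The result is proportional to
\begin{equation}
|sss\rangle+|svv\rangle+|vsv\rangle+|vvs\rangle
=\sqrt2\left(|{+}{+}{+}\rangle+|{-}{-}{-}\rangle\right).
\end{equation}
This tensor copies the sign. Attaching $|+\rangle+\lambda|-\rangle$ to one leg gives ${\rm diag}(1,\lambda)$, so every invertible matrix over $\Qw$ is realizable.

\emph{General tensors.} From now on write $|0\rangle=|+\rangle$ and $|1\rangle=|-\rangle$. A tensor $f(x_1,\dots,x_n)$ is the product, over all bit strings $y$, of the factors
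\begin{equation}
1+\lambda_y\prod_i\delta_{x_iy_i}=\sum_{w=0,1}\lambda_y^{\,w}\prod_iE^{y_i}_{wx_i},
\end{equation}
where $\lambda_y=f(y)-1$, $E^{y}_{0x}=1$ and $E^{y}_{1x}=\delta_{xy}$. Both matrices $E^0,E^1$ are invertible, and copy tensors distribute the variables $w$ and $x_i$ among them. \qed

Gluing simplices directly along the edges of a network could give a singular complex, and could create interior triangles whose spins must be summed. We avoid both by lengthening the edges. Define a \emph{regular spinfoam} to be an oriented simplicial four-manifold with no interior triangles and with spin $1/2$ on every triangle. Every boundary tetrahedron carries $|+\rangle$ or $|-\rangle$, and every four-simplex has two boundary tetrahedra of opposite signs. By Lemma 1, its amplitude is $\beta^N$ times an element of $\mathbb Z[\omega]$ that does not depend on $\gamma$.

\textit{Lemma 4.} A network with $N_0$ nodes, $N_1$ edges and no open legs determines a regular spinfoam with $N=N_0+12N_1$ simplices. Its amplitude is $\beta^N$ times the value of the network.

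\textit{Proof.} Take one simplex for each node, with $\Delta_4,\Delta_5$ in the states of Lemma 1. For each edge take a chain of twelve simplices $\{q_k,\dots,q_{k+4}\}$, with $k=0,\dots,11$. Such chains are stacked four-balls \cite{walkup}.

In the $k$th simplex of a chain, label the vertices $q_{k+4},q_k,q_{k+2},q_{k+1},q_{k+3}$ as $1,2,3,4,5$. Then $\Delta_2$ of this simplex is $\Delta_1$ of the next. Their frames agree, since both pair $q_{k+1}$ with $q_{k+3}$. The tetrahedra $\Delta_3,\Delta_4,\Delta_5$ lie on the boundary. Put $\Delta_4,\Delta_5$ in the states of Lemma 1, and put $\Delta_3$ alternately in $|+\rangle$ and $|-\rangle$. The simplices then act alternately as $\beta M(1)$ and $-\beta M(-1)$. The matrix $M(1)M(-1)$ has trace $1$ and determinant $1$, so its cube is minus the identity. The whole chain thus acts as $\beta^{12}$ times the identity.

Glue the ends of each chain to the corresponding tetrahedra of its two node simplices, reversing orientation. Even permutations act transitively on frames, so any twist can be produced by this gluing. Eq.~\ref{Z} now gives the stated amplitude.

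It remains to check the geometry. The ends of a chain are attached to different node simplices, and no simplex of the chain meets both ends. A cell containing one of $q_4,\dots,q_{11}$ belongs only to that chain, and every other cell is a face of a node simplex. Distinct cells therefore have distinct vertex sets, and the complex is simplicial. It is an oriented manifold, because each chain is a ball attached along two disjoint boundary tetrahedra. Finally, the simplices around an interior triangle would form a cycle, which would have to traverse a whole chain. The triangle would then lie in both ends of that chain, which are disjoint. \qed

To state the result we need a scale for additive errors. Group the simplices into an ordered list of \emph{blocks}. The $k$th block is a linear map $B_k$, from the tetrahedra it shares with earlier blocks to those it shares with later ones. Following Refs.~\cite{aael,al}, we set
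\begin{equation}
\Lambda=\prod_k\|B_k\|,
\end{equation}
where $\|\cdot\|$ is the operator norm. Then $|Z|\le\Lambda$.

\textit{Theorem 1.} Let $\beta\neq0$, and let $C$ be a circuit of $m$ NOT, CNOT, Toffoli and Hadamard gates on $n$ qubits. One can construct in polynomial time a regular spinfoam with $N=O(n+m)$ simplices, and an algebraic number $\kappa\ne0$, such that
\begin{equation}
Z=\beta^N\kappa\,\langle0^n|C|0^n\rangle .
\label{main}
\end{equation}
The spinfoam is divided into blocks of at most $L$ simplices, for an absolute constant $L$, and $\Lambda=|\beta^N\kappa|$. The construction does not depend on $\gamma$.

\textit{Proof.} Each of the four gates is proportional to an integer matrix. By Lemma 3 we can fix one network for each gate, and one for $|0\rangle$. Join copies of them as in the circuit, with $|0\rangle$ at both ends of every wire, and apply Lemma 4. Let a block consist of one copy, together with the chains on its internal edges and on its outputs. A block of $N_k$ simplices equals $\beta^{N_k}\kappa_k$ times a unitary gate, $|0\rangle$ or $\langle0|$. The number $\kappa_k\ne0$ is taken from a fixed finite list. Both claims follow with $\kappa=\prod_k\kappa_k$. \qed

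\textit{Linear-optical simulator and its complexity.}---We first give the upper bound, which holds for arbitrary spins and every $\gamma$. As in Ref.~\cite{cohen}, the amplitudes of a single vertex are supplied as a table.

We use the following theorem of Arad and Landau \cite{al}. Take an ordered network of $V$ tensors, each with at most $d$ indices of dimension $D$. In time $V\epsilon^{-2}{\rm poly}(D^d)$, a quantum computer estimates its value within $\epsilon$ times the product of the norms of the corresponding maps, with probability at least $3/4$. The algorithm embeds each normalized map in a unitary. Theorem 2 is a direct application.

\textit{Theorem 2.} Consider a triangulation with $N$ simplices, divided into blocks of bounded size, and a boundary spin network with spins at most $J$. Let $Z$ be its amplitude with interior spins summed up to $J$. A quantum computer estimates $Z$ within $\epsilon\Lambda$, with probability at least $3/4$, in time $N\epsilon^{-2}{\rm poly}(J)$ up to logarithmic factors. An ideal linear-optical circuit with feed-forward does so at a cost polynomial in $N$, $J$ and $1/\epsilon$.

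\textit{Proof.} Give each interior tetrahedron one index that records its four spins and an intertwiner. Its dimension is $D\le(2J+1)^5$. Set a vertex tensor to zero unless its tetrahedra agree on the spins of their common triangles. Multiply the weight of each triangle into one vertex that contains it. The tetrahedra around a triangle form a path or a cycle, so these local conditions leave exactly one spin per triangle. The contraction of this network is $Z$, including the spin sums. Each block has a bounded number of indices, so the theorem of Ref.~\cite{al} applies. The scheme of Ref.~\cite{klm} implements the resulting circuit in linear optics with polynomial overhead. \qed

This replaces the exponential bound of Refs.~\cite{cohen,meer} by a polynomial one, at a stated accuracy. Since $\Lambda$ can be much larger than $|Z|$, one may ask whether this accuracy is classically attainable, and whether it can be improved. Theorem 1 answers both questions.

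\textit{Theorem 3.} Let $\beta\neq0$. The input is a regular spinfoam divided into blocks of at most $L$ simplices, with $\Lambda>0$. Deciding whether $|Z|\ge\frac23\Lambda$ or $|Z|\le\frac13\Lambda$, given that one of the two holds, is a BQP-complete promise problem.

\textit{Proof.} The factor $\beta^N$ cancels in $|Z|/\Lambda$, and the remaining tensors have entries in $\mathbb Z[\omega]$. Theorem 2 therefore solves the problem in quantum polynomial time, without any knowledge of $\gamma$.

Conversely, Toffoli and Hadamard gates are universal \cite{shi,aharonov}. Let $U$ be a circuit over our four gates that accepts with probability $p\ge2/3$ or $p\le1/3$. Let $C$ apply $U$, copy the negated answer to a fresh qubit, and apply $U^{-1}$. Then $\langle0^n|C|0^n\rangle=p$, and Theorem 1 gives $|Z|/\Lambda=p$. \qed

\textit{Theorem 4.} Let $\beta\neq0$ and fix any $r>1$. Approximating $|Z|$ within a factor $r$, for regular spinfoams, is \#P-hard under polynomial-time Turing reductions. Under the exponential time hypothesis, no classical algorithm decides whether $Z=0$ in time $2^{o(N)}$.

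\textit{Proof.} We use a search argument like that of Ref.~\cite{aaronson}. Let $\phi$ be a 3-SAT formula with $k$ variables and $S$ solutions, and let $0\le S'\le2^k$ be an integer. Define a Boolean function by $g(0,x)=1-\phi(x)$, and $g(1,x)=1$ exactly when $x<S'$. Then $\sum(-1)^g=2(S-S')$. Compute this sign reversibly between two layers of Hadamard gates. The resulting circuit has size linear in that of $\phi$, and
\begin{equation}
\langle0^n|C|0^n\rangle=2^{-k}(S-S').
\end{equation}

To remove the unknown factor $|\beta|^N$ in Eq.~\ref{main}, also approximate the amplitude of a single chain of $N$ simplices, each acting as $\beta M(1)$. Since $M(1)$ is invertible, the two ends can be closed so that this amplitude is a computable nonzero multiple of $\beta^N$. The ratio of the two approximations, allowing for rounding, gives an estimate $\mathcal E$ of $|S-S'|$ within a factor $r^3$.

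Start from $S'=0$, and repeatedly increase $S'$ by $\lceil\mathcal E/r^3\rceil$. This keeps $S'\le S$, and each step multiplies $S-S'$ by at most $1-r^{-6}$. After $O(k)$ steps we reach $\mathcal E=0$, and then $S'=S$. This proves \#P-hardness.

For $S'=0$, the amplitude vanishes exactly when $\phi$ is unsatisfiable, and $N$ is linear in the number of clauses. The hypothesis excludes algorithms for 3-SAT that are subexponential in the number of clauses \cite{ipz}. \qed

The grouping into blocks matters in practice. Suppose that every vertex is embedded in its own unitary and post-selected, as in Ref.~\cite{cohen}. The desired event then has probability at most $|Z|^2/\|A\|^{2N}$, where $A$ is viewed as a map from three tetrahedra to two. Taking $\Delta_4,\Delta_5$ as outputs shows that $\|A\|\ge\sqrt6\,|\beta|$. In Theorem 1, each chain contributes $\beta^{12}$, and each node simplex has Hilbert-Schmidt norm at most $\sqrt6\,|\beta|$. Every node meets an edge, so $N_0\le N/7$. The probability is therefore at most $6^{N_0-N}\le6^{-6N/7}$. With one unitary per block, it is $|\langle0^n|C|0^n\rangle|^2$, which can be of order one.

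\textit{Summary.}---We have shown that the spin-$1/2$ EPRL vertex obeys a dichotomy. If the single amplitude $\beta(\gamma)$ vanishes, Eq.~\ref{Z} has at most two terms. Otherwise spinfoams reproduce Hadamard--Toffoli circuits exactly, additive estimation is BQP-complete, and relative estimation is \#P-hard. The second case holds for all Immirzi parameters outside a discrete set. The hard instances need no spin cutoff and have only regular tetrahedra on their boundary.

Two questions remain open. We have not shown that the exceptional set is empty, and our proof does not certify any particular nonzero value of $\gamma$. Also, our triangulations have handles, and we do not know whether the problem stays hard on the four-ball.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{Supplemental Information}\end{center}

We prove Lemma 2. We first show that $\beta=0$ forces a sum $X+Y$ of two loop amplitudes to vanish. We then show that $X$ and $Y$ are analytic in $\rho$, and that both are positive at $\rho=0$.

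\medskip
\textit{A criterion for $\beta\neq0$.}---Let $\pi_X$ be the choice of pairings whose loops are $(125)$, $(345)$ and $(1324)$. Let $\pi_Y$ be the choice whose loops are the pentagon $(12345)$ and the pentagram $(13524)$. We remove the loop signs of Eq.~\ref{vertex} by setting
\begin{equation}
X=-A(\pi_X),\qquad Y=A(\pi_Y).
\end{equation}
Each choice is fixed by an odd permutation. For $\pi_X$ it is $(12)$, and for $\pi_Y$ it is the four-cycle $a\mapsto2a\bmod5$.

Suppose that $\beta=0$, so that only the components $a_\pm=A(\pm,\pm,\pm,\pm,\pm)$ can be nonzero. Eq.~\ref{pm} gives $\iota_k=\sqrt2(\omega^{-k}|+\rangle+\omega^k|-\rangle)$. For $\pi=(\iota_{k_1},\dots,\iota_{k_5})$ and $\nu=\sum_ak_a$, we get
\begin{equation}
A(\pi)=2^{5/2}\left(a_+\omega^{-\nu}+a_-\omega^{\nu}\right).
\end{equation}
An odd permutation leaves $A$ invariant and exchanges its all-plus and all-minus parts. If it also fixes $\pi$, the two terms must be equal. Unless $a_+=a_-=0$, this determines $\omega^{2\nu}$, and hence $\nu$ modulo $3$. In either case $A$ takes the same value on every choice fixed by some odd permutation. Therefore
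\begin{equation}
\beta=0\quad\Longrightarrow\quad X+Y=0.
\label{crit}
\end{equation}
In the Ooguri model the vertex is evaluated at trivial holonomy, so every trace equals $2$. Then $X=8$ and $Y=4$, and $\beta\neq0$.

\medskip
\textit{The kernel and analyticity.}---The representation $(\rho,1/2)$ acts on homogeneous functions of $\zeta\in\mathbb C^2$ by $(gf)(\zeta)=f(g^\dagger\zeta)$. The inner product is the average over the unit sphere. The spin-$1/2$ subspace consists of the functions $\sqrt2\,\|\zeta\|^{2i\rho-3}\langle\zeta|\xi\rangle$ with $\xi\in\mathbb C^2$. This is the realization of Ref.~\cite{barrett}, written in the conjugate variable. It gives
\begin{equation}
K(g)=2\int_{S^3}d\zeta\;\|g^\dagger\zeta\|^{2i\rho-3}\,|\zeta\rangle\langle\zeta|\,g .
\end{equation}
Write $g=k_1e^{r\sigma_3/2}k_2$ with $k_1,k_2\in SU(2)$ and $r\ge0$. The variable $t=|\zeta_1|^2$ is uniform on $[0,1]$. Substituting $e^\eta=te^r+(1-t)e^{-r}$, we find
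\begin{equation}
K(g)=k_1\begin{pmatrix}d_\rho(r)&0\\0&d_{-\rho}(r)\end{pmatrix}k_2,\qquad
d_\rho(r)=\frac{1}{\sinh^2r}\int_{-r}^{r}d\eta\;e^{i\rho\eta}\sinh\frac{r+\eta}{2}.
\label{kernel}
\end{equation}
For real $\rho$, the matrix $K(g)$ is a real multiple of an $SU(2)$ matrix, and $K(g^{-1})=K(g)^\dagger$. So the traces in Eq.~\ref{vertex} are real and do not depend on the direction of a loop. The integrand depends only on the five points $x_a=g_ag_a^\dagger$ of hyperbolic space $H^3$. The value of $r$ for $g_a^{-1}g_b$ is their distance $r_{ab}$.

By Eq.~\ref{kernel}, $K$ is entire in $\rho$, and $d_0(r)=\cosh^{-2}(r/2)$. Hence
\begin{equation}
\|K(g)\|\le e^{|{\rm Im}\rho|r}d_0(r)\le4e^{-\theta r},\qquad\theta=1-|{\rm Im}\rho| .
\end{equation}
Convergence for real $\rho$ is known \cite{bb,ep}, but we need it in a complex strip. The complete graph on five nodes has $125$ spanning trees $T$, and each link lies in $50$ of them. The inequality of arithmetic and geometric means gives
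\begin{equation}
\prod_{a<b}e^{-\theta r_{ab}}\le\frac1{125}\sum_T\prod_{(ab)\in T}e^{-5\theta r_{ab}/2}.
\end{equation}
With $x_5$ fixed, each tree integrates to $\big(4\pi\int_0^\infty e^{-5\theta r/2}\sinh^2r\,dr\big)^4$, which is finite for $\theta>4/5$. Thus $X$ and $Y$ are holomorphic in the strip $|{\rm Im}\rho|<1/5$.

\medskip
\textit{The integrands at $\rho=0$.}---At $\rho=0$, Eq.~\ref{kernel} becomes
\begin{equation}
K(g_a^{-1}g_b)=\frac{g_a^{-1}g_b+g_a^\dagger(g_b^\dagger)^{-1}}{2\cosh^3(r_{ab}/2)}
=\frac{U_aV_b}{2\cosh^3(r_{ab}/2)},\qquad
U_a=\begin{pmatrix}g_a^{-1}&g_a^\dagger\end{pmatrix},\quad
V_b=\begin{pmatrix}g_b\\(g_b^\dagger)^{-1}\end{pmatrix}.
\end{equation}
The $4\times4$ matrices $V_aU_a$ satisfy
\begin{equation}
V_aU_a=1+\Gamma_a,\qquad
\Gamma_a=\begin{pmatrix}0&x_a\\x_a^{-1}&0\end{pmatrix},\qquad
\Gamma_a\Gamma_b+\Gamma_b\Gamma_a=2c_{ab},\qquad c_{ab}=\cosh r_{ab}.
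\end{equation}
The number $c_{ab}\ge1$ is the Minkowski product of the unit timelike vectors $x_a$ and $x_b$.

A loop $\ell$ thus contributes $\tr\prod_{a\in\ell}(1+\Gamma_a)=4w_\ell$, apart from the denominators. Odd products of the $\Gamma_a$ are traceless, and the usual Dirac trace formulas give
\begin{align}
w_{125}&=1+P, & P&=c_{12}+c_{15}+c_{25},\\
w_{345}&=1+Q, & Q&=c_{34}+c_{35}+c_{45},\\
w_{1324}&=1+e'+h'-c_{12}c_{34}, & h'&=c_{13}c_{24}+c_{14}c_{23},\\
w_{12345}&=1+e+h+u-u', & w_{13524}&=1+e+h-u+u'.
\end{align}
Here $e$ is the sum of all ten $c_{ab}$, and $e'$ is the sum of the six with $a,b\le4$. The polynomials $u$, $u'$ and $h$ are the sums of the five cyclic shifts of $c_{12}c_{34}$, $c_{13}c_{24}$ and $c_{14}c_{23}$, respectively. With the positive symmetric measure $d\mu=\prod_{a\le4}dx_a\prod_{a<b}[2\cosh^3(r_{ab}/2)]^{-1}$, we have
\begin{equation}
X=64\int d\mu\;w_{125}\,w_{345}\,w_{1324},\qquad Y=16\int d\mu\;w_{12345}\,w_{13524}.
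\end{equation}
These integrands need not be positive. By the symmetry of the vertex, however, we may replace each by its average over the $120$ relabelings of the points. We show that both averages are positive.

The terms of degree less than four in the $c_{ab}$ have a positive sum even before averaging. For $Y$, this sum is $(1+e)^2+2(1+e)h$. For $X$, it is
\begin{equation}
(1+P)(1+Q)(1+e')+(1+P+Q)(h'-c_{12}c_{34})
>PQ(1+c_{12}+c_{34})-(1+P+Q)c_{12}c_{34}\ge0,
\end{equation}
where the last step uses $P\ge c_{12}$ and $Q\ge c_{34}$.

The quartic terms are $h^2-(u^2+u'^2)+2uu'$ for $Y$, and $PQh'-PQc_{12}c_{34}$ for $X$. Their monomials fall into five orbits under relabeling. The following table gives the size of each orbit, and the number of monomials from that orbit in each product, counted with multiplicity.
\begin{equation}
\begin{array}{l|c|ccc|cc}
\text{orbit of} & \text{size} & h^2 & u^2+u'^2 & 2uu' & PQh' & PQc_{12}c_{34}\\ \hline
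O_1:\ c_{12}c_{23}c_{34}c_{41} & 15 & 0 & 0 & 10 & 2 & 0\\
O_2:\ c_{12}c_{23}c_{34}c_{45} & 60 & 20 & 20 & 40 & 12 & 4\\
O_3:\ c_{12}^2c_{34}^2 & 15 & 5 & 10 & 0 & 0 & 1\\
O_4:\ c_{12}^2c_{34}c_{45} & 30 & 0 & 20 & 0 & 0 & 4\\
O_5:\ c_{12}c_{23}c_{31}c_{45} & 10 & 0 & 0 & 0 & 4 & 0
\end{array}
\end{equation}
Let $O_i$ also denote the sum of the distinct monomials in the orbit. Averaging replaces each monomial by $O_i$ divided by the size of its orbit. The averaged quartic terms are therefore $R/3$ for $Y$, and $R/15+2O_5/5$ for $X$, where
\begin{equation}
R=(2O_1-O_3)+2(O_2-O_4).
\end{equation}
It remains to prove that $R>0$.

\medskip
\textit{Positivity of $R$.}---For a triple $\{i,j,k\}$ and a fourth index $a$, define a vector in $\mathbb R^3$ and a bilinear form by
\begin{equation}
y^a=(c_{ai}c_{jk},\;c_{aj}c_{ki},\;c_{ak}c_{ij}),\qquad
(y,y')=\sum_{l\neq l'}y_ly'_{l'}-\sum_ly_ly'_l .
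\end{equation}
This form has signature $(+,-,-)$, and $(1,1,1)$ is timelike. Let $G$ be the Minkowski Gram matrix of $x_a,x_i,x_j,x_k$. The matrix $G-1$ has zero diagonal, and expanding its determinant gives
\begin{equation}
(y^a,y^a)=-\det(G-1).
\end{equation}
The matrix $G$ has at most one positive eigenvalue, so $G-1$ has three eigenvalues that are at most $-1$. Its trace is zero, so the fourth eigenvalue is positive. Hence $(y^a,y^a)>0$.

Each $y^a$ is thus timelike. It has positive components, so it lies in the same cone as $(1,1,1)$. Two timelike vectors in the same cone have a positive product. Therefore $(y^a,y^b)>0$, where $a,b$ are the two indices outside the triple.

Finally, $(y^a,y^a)$ depends only on the set $\{a,i,j,k\}$, and expanding the forms gives
\begin{equation}
\sum_{\{a,i,j,k\}}(y^a,y^a)=2O_1-O_3,\qquad
\sum_{\{i,j,k\}}(y^a,y^b)=O_2-O_4 .
\end{equation}
The first sum runs over the five quadruples and the second over the ten triples. Both are positive, so $R>0$.

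We conclude that $X>0$ and $Y>0$ at $\rho=0$. The function $X+Y$ is holomorphic in a strip around the real axis and is not identically zero. It therefore has finitely many zeros in any bounded real interval, and none near $\rho=0$. Since $\rho$ is proportional to $\gamma$, Eq.~\ref{crit} proves Lemma 2. \qed

\end{document}
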